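\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\def\d{\delta}
\def\e{\epsilon}
\def\E{\mathbb{E}}

\title{The Ramsey number of edge-ordered and vertex-ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edge-ordered Ramsey number $r_e(H)$ is the smallest number of vertices in an edge-ordered graph whose every two-colouring contains a monochromatic copy of the edge-ordered graph $H$. We prove that $r_e(H) \leq 2^{c n \log^2 n}$ when $H$ has $n$ vertices. This improves the bound $2^{c n^2 \log^2 n}$ of Fox and Li and determines the power of $n$ in the exponent. For $q$ colours, we lower their power from $2q-2$ to $3$. We also show that a vertex-ordered graph with $m$ edges and no isolated vertices has ordered Ramsey number at most $2^{c\, 32^{\log^* m} \sqrt{m}}$, which improves a theorem of Brada\v{c}, Morawski, Sudakov and Wigderson.
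\end{abstract}

\section{Introduction}

An {\it edge-ordered graph} is a graph with a linear order on its edges, and a copy of one such graph in another must respect the orders. The {\it edge-ordered Ramsey number} $r_e(H;q)$ is the least $N$ for which some edge-ordered graph on $N$ vertices contains a monochromatic copy of $H$ however its edges are coloured with $q$ colours. We write $r_e(H)$ when $q=2$. Even the existence of these numbers is not obvious. It was established by Balko and Vizer \cite{BV20}, and the hypergraph analogue has recently been studied by Balko and Gli\v{s}i\'c \cite{BG26}.

How large can $r_e(H)$ be if $H$ has $n$ vertices? The proof of Balko and Vizer gives an enormous bound. Fox and Li \cite{FL20} reduced it to $2^{c n^2 \log^2 n}$, and they also found polynomial bounds for graphs of bounded degeneracy. As far as we know, their general bound has not been improved.

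For a lower bound, we may forget the order. Erd\H{o}s's estimate \cite{E47} then shows that $r_e(H) \geq 2^{n/2}$ for every ordering $H$ of $K_n$. The power of $n$ in the exponent therefore lies between $1$ and $2$. We show that it is $1$.

\begin{theorem} \label{IntroMain}
There is a constant $c$ such that, for every $n \geq 3$, some edge-ordered graph on at most $2^{c n \log^2 n}$ vertices has the following property. In every two-colouring of its edges, one colour contains all edge-ordered graphs on $n$ vertices. In particular, every such graph $H$ satisfies
\[r_e(H) \leq 2^{c n \log^2 n}.\]
\end{theorem}

A graph on $N$ vertices which contains every ordering of $K_n$ has $N^n \geq \binom{n}{2}!$, and so $N \geq 2^{(1-o(1)) n \log n}$. Hence the first assertion of the theorem is sharp up to one logarithm in the exponent.

For $q$ colours, Fox and Li proved that $r_e(H;q) \leq 2^{c^q n^{2q-2} \log^q n}$. The tools behind Theorem \ref{IntroMain} show that the power of $n$ need not grow with $q$.

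\begin{theorem} \label{IntroMulti}
There is a constant $c$ such that, for all $q \geq 2$, every edge-ordered graph $H$ on $n$ vertices satisfies
\[r_e(H;q) \leq q^{c q n^3}.\]
\end{theorem}

One may order the vertices instead of the edges. For a vertex-ordered graph $H$, the {\it ordered Ramsey number} $r_<(H)$ is the least $N$ such that every two-colouring of the complete graph on $[N] = \{1, \dots, N\}$ contains a monochromatic order-preserving copy of $H$ (see \cite{BCKK20, CFLS17}). Sudakov \cite{S11} proved Erd\H{o}s's conjecture that an unordered graph with $m$ edges and no isolated vertices has Ramsey number at most $2^{c\sqrt{m}}$, and Dragani\'c and Sudakov \cite{DS26} have extended this to more colours. Brada\v{c}, Morawski, Sudakov and Wigderson \cite{BMSW} asked whether the same bound holds for $r_<(H)$. They proved that $r_<(H) \leq 2^{c \sqrt{m} (\log \log m)^{3/2}}$.

We do not answer their question in full, but we replace $(\log \log m)^{3/2}$ by a function which grows more slowly than every iterated logarithm. Let $\log^* x$ be the number of times that the logarithm must be applied to $x$ to reach a value which is at most $1$.

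\begin{theorem} \label{IntroVertex}
There is a constant $c$ such that every vertex-ordered graph $H$ with $m$ edges and no isolated vertices satisfies
\[r_<(H) \leq 2^{c\, 32^{\log^* m} \sqrt{m}}.\]
\end{theorem}

Theorems \ref{IntroMain} and \ref{IntroVertex} both rest on the dichotomy used by Conlon \cite{C13} to bound the Ramsey numbers of dense graphs. Either one colour is well distributed, and the embedding method of Graham, R\"odl and Ruci\'nski \cite{GRR00} finds the desired graph, or two large sets are almost completely joined in the other colour. In the second case, one divides the graph into two parts, looks for one part in each set and joins the results.

Fox and Li also use a dichotomy of this kind, in a randomly ordered host graph. There, each almost complete pair is tied to a short interval of the order, and the interval shrinks whenever a new pair is found. Our gain comes from splitting all the sets found so far at once, using one common subinterval. The interval then shrinks only $\lceil \log n \rceil$ times. For vertex-ordered graphs, the main new ingredient is a form of the K\H{o}v\'ari--S\'os--Tur\'an step in \cite{C13} which discards none of the vertices already embedded.

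Section \ref{EmbeddingSection} contains a weighted embedding lemma and the two lemmas needed to apply it in a random host. Theorems \ref{IntroMain} and \ref{IntroMulti} are proved in Section \ref{EdgeSection}. Section \ref{VertexSection}, which is independent of these, contains the proof of Theorem \ref{IntroVertex}. We end with some open problems. Logarithms are to base $2$, and the constants are chosen for convenience.

\section{The embedding lemma} \label{EmbeddingSection}

Let $V$ be a set of $N$ vertices. A {\it kernel} is a symmetric real function on $V \times V$. For functions $f, g$ on $V \times V$, put
\[\langle f,g \rangle = \E\, f(x,y) g(x,y), \qquad \|f\| = \max_{a,b : V \to [0,1]} |\E\, f(x,y) a(x) b(y)|,\]
where $x$ and $y$ are independent and uniform in $V$. The maximum is attained at indicator functions.

Our host will be the complete graph on $V$ with a label from $[R]$ on each edge. We order the edges by label, breaking ties arbitrarily. Given a colouring, let $f^c_\ell(x,y)$ be $R$ if $xy$ is an edge with label $\ell$ and colour $c$, and $0$ otherwise. The first lemma replaces these sparse kernels by bounded ones. It is a dense model theorem in the sense of Green and Tao \cite{GT08}. We follow the duality proof of \cite{G10, RTTV08}, with a union bound to keep the dependence polynomial.

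\begin{lemma} \label{Model}
Let $q, R \geq 2$, $0 < \e < 1$ and $N \geq (8qR/\e)^4$. There is a labelling such that, for every $q$-colouring and every $\ell \in [R]$, there are non-negative kernels $W^1_\ell, \dots, W^q_\ell$ with sum $1$ and with $\|f^c_\ell - W^c_\ell\| \leq \e$ for all $c$.
\end{lemma}

\begin{proof}
Choose the labels independently and uniformly. Let $\nu_\ell$ equal $R$ on the edges with label $\ell$ and $0$ elsewhere. Call the functions $\pm 1_{A \times B}$ rectangles; there are at most $2^{3N}$ of them. Let $\Phi$ be their convex hull, and let $\Psi$ be the set of averages of $k = \lceil (2qR/\e)^2 \rceil$ rectangles.

Fix $\ell$ and $g = \max(\psi_1, \dots, \psi_q)$, where each $\psi_c \in \Psi$. Then $\langle \nu_\ell, g \rangle$ is a sum of $\binom{N}{2}$ independent variables, each confined to an interval of length $2R/N^2$. Its mean is within $1/N \leq \e/4$ of $\langle 1, g \rangle$. By Hoeffding's inequality, $\langle \nu_\ell - 1, g \rangle > \e/2$ with probability at most $\exp(-\e^2 N^2/(16R^2))$. There are at most $R\, 2^{3Nqk} \leq e^{3Nqk}$ choices of $\ell$ and $g$, and $N > 48 q k R^2/\e^2$. We may therefore fix a labelling with $\langle \nu_\ell - 1, g \rangle \leq \e/2$ for all of them.

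Given $\phi \in \Phi$, we may sample $k$ rectangles independently from the convex combination defining $\phi$. This shows that some $\psi \in \Psi$ has $\E|\phi - \psi| \leq k^{-1/2}$. Since $|\nu_\ell - 1| \leq R$, all $\phi_1, \dots, \phi_q \in \Phi$ satisfy
\[\langle \nu_\ell - 1, \max_c \phi_c \rangle \leq \e/2 + qR k^{-1/2} \leq \e.\]

Now fix a colouring. Let $(W^c)$ range over all $q$-tuples of non-negative functions with sum $1$. By the minimax theorem,
\begin{align*}
\min_{(W^c)} \sum_c \|f^c_\ell - W^c\| &= \max_{(\phi_c)} \min_{(W^c)} \sum_c \langle f^c_\ell - W^c, \phi_c \rangle\\
&= \max_{(\phi_c)} \Big( \sum_c \langle f^c_\ell, \phi_c \rangle - \langle 1, \max_c \phi_c \rangle \Big).
\end{align*}
As the $f^c_\ell$ are non-negative with sum $\nu_\ell$, the last expression is at most $\e$. Averaging each $W^c$ with its transpose makes it symmetric without increasing the error.
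\end{proof}

A {\it system of order $n$} consists of sets $V_1, \dots, V_n \subset V$ and a kernel $W_{uv}$ with values in $[0,1]$ for each pair $uv$ in $[n]$. For $S \subset [n]$, let
\[t(S) = \E \prod_{u \in S} 1_{V_u}(x_u) \prod_{uv \subset S} W_{uv}(x_u,x_v),\]
where the $x_u$ are independent and uniform in $V$. The system is {\it $\theta$-flexible} if $t(S) \leq \theta^{|S|-n} t([n])$ for all $S$. This property persists when $\theta > 0$ is decreased, and it holds if $t(S) \geq \theta\, t(S \setminus \{u\})$ whenever $u \in S$. Since $t(\emptyset) = 1$, it implies that $t([n]) > 0$. Flexibility lets us return from the model to the host.

\begin{lemma} \label{Transfer}
Consider a $\theta$-flexible system of order $n$. Let $f_{uv}$ be kernels with values in $[0,R]$, where $R \geq 1$, such that $\|f_{uv} - W_{uv}\| \leq \e \leq \theta^2/(2n^2R^{2n})$. Then there are $x_1, \dots, x_n \in V$ with $f_{uv}(x_u,x_v) > 0$ for all pairs $uv$.
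\end{lemma}

\begin{proof}
For any choice of $h_{uv} \in \{f_{uv}, W_{uv}\}$, define $t_h(S)$ in the same way as $t(S)$. We show by induction on $|S|$ that
\[|t_h(S) - t(S)| \leq \tfrac{1}{2} \theta^{|S|-n} t([n]).\]
The case $S = [n]$, $h = f$ proves the lemma.

The claim is trivial if $|S| \leq 1$. Otherwise, pass from $W$ to $h$ one pair at a time. When changing the kernel on $uv$, fix all variables except $x_u$ and $x_v$. The other factors involving $x_u$ multiply to a function of $x_u$ with values in $[0,R^n]$, and the same is true for $x_v$. By induction and flexibility, the product of the factors involving neither has mean at most $2\theta^{|S|-2-n} t([n])$. So the change is at most $2 \e R^{2n} \theta^{|S|-2-n} t([n])$. Summing over at most $n^2/2$ pairs gives the claim.
\end{proof}

Write $W(A,B)$ for the mean of $W$ on $A \times B$. An {\it $(s,\d)$-hole} of $W$ in a set $Y$ is a pair of $s$-element sets $A, B \subset Y$, not necessarily disjoint, with $W(A,B) < \d$. The following is our version of the lemma of Graham, R\"odl and Ruci\'nski \cite{GRR00}. The proof bounds ratios of counts inductively, in the manner of Rosenfeld \cite{R20}.

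\begin{lemma} \label{Embedding}
Let $0 < \d < 1$. Consider a system of order $n$ in which $|V_u| \geq 4n\d^{-n}s$ for all $u$ and no $W_{uv}$ has an $(s,\d)$-hole in $V_u \cup V_v$. Then the system is $(2ns/N)$-flexible.
\end{lemma}

\begin{proof}
Put $\theta = 2ns/N$. We prove that $t(S) \geq \theta\, t(S \setminus \{u\})$ by induction on $|S|$. Let $T = S \setminus \{u\} = \{v_1, \dots, v_k\}$. By induction $t(T) > 0$, so we may choose $(x_v)_{v \in T}$ with probability proportional to its contribution to $t(T)$. Define
\[g_0 = 1_{V_u}, \qquad g_i(y) = g_{i-1}(y) W_{uv_i}(y,x_{v_i}),\]
and write $|g|$ for $\sum_y g(y)$. Then $t(S)/t(T) = \E|g_k|/N$.

If $|g_{i-1}| \geq s$, let $Z_i$ be the set of $x \in V_{v_i}$ with $\sum_y g_{i-1}(y) W_{uv_i}(y,x) < \d |g_{i-1}|$. Otherwise, let $Z_i$ be empty. We claim that $|Z_i| < s$. If not, take $A \subset Z_i$ of size $s$, and let $B$ consist of the $s$ vertices $y \in V_u$ for which $W_{uv_i}(A,\{y\})$ is smallest. The probability measure $g_{i-1}/|g_{i-1}|$ gives each vertex mass at most $1/s$. Hence $W_{uv_i}(A,B)$ is at most the mean of $W_{uv_i}(A,\{y\})$ under this measure, which is less than $\d$. So $(A,B)$ is a hole, a contradiction.

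The set $Z_i$ does not depend on $x_{v_i}$, and all weights are at most $1$. By induction,
\[\mathbb{P}[x_{v_i} \in Z_i] \leq \frac{s}{N} \cdot \frac{t(T \setminus \{v_i\})}{t(T)} \leq \frac{s}{N\theta} = \frac{1}{2n}.\]
With probability at least $1/2$, none of these events occurs. In that case $|g_i| \geq \d^i |V_u| \geq s$ for every $i$. Therefore $t(S)/t(T) \geq \d^n |V_u|/(2N) \geq \theta$.
\end{proof}

\section{Edge-ordered graphs} \label{EdgeSection}

Every edge-ordered graph on $n$ vertices extends to an ordering of $K_n$, so we need only consider complete graphs. Throughout this section, $n \geq 3$ and $m = \binom{n}{2}$. We start with Theorem \ref{IntroMain}.

\begin{theorem} \label{Two}
There is an edge-ordered graph on at most $2^{500 n \log^2 n}$ vertices such that, in every red/blue-colouring of its edges, one colour contains every ordering of $K_n$.
\end{theorem}

\begin{proof}
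Let
\[h = \lceil \log n \rceil, \quad Q = 4n^3, \quad R = Q^{h+1}, \quad \d = (2n)^{-12}, \quad K = (2n)^{15n},\]
\[\theta = \tfrac{1}{4} K^{-h}, \qquad \e = \frac{\theta^2}{2n^2R^{2n}}, \qquad N = (16R/\e)^4.\]
Then $N$ is a multiple of $K^h$. Since $\log R \leq 10 \log^2 n$ and $h \log K \leq 41 n \log^2 n$, we have $\log N \leq 500 n \log^2 n$. Take the labelling from Lemma \ref{Model} and fix a colouring.

For $0 \leq j \leq h+1$, divide $[R]$ into $Q^j$ equal intervals, said to have {\it level} $j$. An interval of level $j \leq h$ is the union of $Q$ intervals of level $j+1$, its {\it children}. For an interval $J$, let $W_J$ be the average of the red model kernels over $\ell \in J$. The corresponding blue average is $1 - W_J$. Each is within $\e$ of a kernel with values in $[0,R]$ which is supported on the edges of that colour with label in $J$.

Suppose that we assign disjoint intervals $J_e$, in increasing order, to the edges $e$ of an ordering $H$ of $K_n$. By Lemma \ref{Transfer}, a $\theta$-flexible system with kernels $W_{J_e}$ gives a red copy of $H$, and one with kernels $1 - W_{J_e}$ gives a blue copy. We assume that some ordering $H$ has no red copy and show that every ordering has a blue copy.

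\medskip
{\it Step 1: almost every child has many holes.} Let $J$ have level $j < h$, let $s = N/K^{j+1}$ and let $X \subset V$ have size $Ks$. Call a child $J'$ of $J$ {\it dense} for $X$ if there is a set $Y_{J'} \subset X$ of size at least $|X|/2$ in which $W_{J'}$ has no $(s,\d)$-hole. We claim that fewer than $r = 2n^2$ children are dense for $X$.

Suppose that we have $r$ dense children. We use dependent random choice \cite{FS11}. Call a non-empty family of at most $n$ of these children {\it thin} if their sets $Y_{J'}$ have fewer than $r^{-n}|X|$ common vertices. There are at most $r^n$ thin families. For a uniformly random $x \in X$, the expected number of our $r$ children with $x \in Y_{J'}$ is at least $n^2$, and the expected number of thin families among them is at most $1$. Choose $x$ so that the difference is at least $n^2-1$, and delete a member of each thin family. This leaves at least $m$ children with no thin family among them.

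Assign $m$ of these children $J_e$, in increasing order, to the edges of $H$, and put $V_u = \bigcap_{e \ni u} Y_{J_e}$. Then $V_u \cup V_v \subset Y_{J_{uv}}$ and
\[|V_u| \geq r^{-n} K s = (4n)^n \d^{-n} s.\]
By Lemma \ref{Embedding}, the system is $(2ns/N)$-flexible. As $2ns/N \geq \theta$, there is a red copy of $H$, a contradiction.

\medskip
{\it Step 2: splitting all the sets at once.} We show by induction that, for $0 \leq j \leq h$, there are an interval $J$ of level $j$ and sets $X_1, \dots, X_{2^j}$ of size $N/K^j$, not necessarily disjoint, with
\begin{equation} \label{Sum}
\sum_{a<b} W_J(X_a,X_b) \leq (128^j - 2^j)\d.
\end{equation}
For $j = 0$, take $J = [R]$ and $X_1 = V$.

Suppose that \eqref{Sum} holds for some $j < h$, and put $s = N/K^{j+1}$. Since $2^j < n$, Step 1 shows that fewer than $2n^3 = Q/2$ children of $J$ are dense for some $X_a$. Choose $J'$ uniformly at random from the other children. Since $W_J$ is the average of $W_{J'}$ over all children,
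\[\E\, W_{J'}(X_a,X_b) \leq 2 W_J(X_a,X_b).\]

Given $J'$, take in each $X_a$ a maximal family of $(s,\d)$-holes $(A,B)$ of $W_{J'}$ whose unions $A \cup B$ are pairwise disjoint. The uncovered vertices contain no hole, so they make up less than half of $X_a$. The family therefore has at least $|X_a|/(4s)$ members. Choose one of them, $(A_a,B_a)$, uniformly at random, independently for each $a$.

A uniformly random vertex of the random set $A_a$ takes any given value with probability at most $4/|X_a|$, and the same holds for $B_a$. So if $a < b$, $C \in \{A_a,B_a\}$ and $C' \in \{A_b,B_b\}$, then
\[\E\, W_{J'}(C,C') \leq 16\, \E\, W_{J'}(X_a,X_b) \leq 32\, W_J(X_a,X_b).\]
We also have $W_{J'}(A_a,B_a) < \d$ for each $a$. The sum of the $W_{J'}$-densities over all pairs of the $2^{j+1}$ new sets thus has expectation at most
\[128(128^j - 2^j)\d + 2^j \d \leq (128^{j+1} - 2^{j+1})\d.\]
Some outcome completes the induction.

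\medskip
{\it Step 3: the blue copy.} Take $j = h$, so that $n \leq 2^h < 2n$. By \eqref{Sum}, every child $J'$ of $J$ and all distinct $u,v \in [n]$ satisfy
\[W_{J'}(X_u,X_v) \leq Q (2n)^7 \d = \frac{1}{8n^2}.\]
Given any ordering of $K_n$, assign children $J_{uv}$ to its edges in increasing order. Let $V_u$ be the set of $x \in X_u$ with $W_{J_{uv}}(\{x\},X_v) \leq 1/(4n)$ for every $v \neq u$. By Markov's inequality, $|V_u| \geq |X_u|/2$. If $u \in S$ and $x_v \in V_v$ for each $v \in S \setminus \{u\}$, then
\[\sum_{x \in V_u} \prod_{v \in S \setminus \{u\}} \big(1 - W_{J_{uv}}(x,x_v)\big) \geq |V_u| - n \cdot \frac{|X_u|}{4n} \geq \frac{|X_u|}{4} = \theta N.\]
So the system with sets $V_u$ and kernels $1 - W_{J_{uv}}$ satisfies $t(S) \geq \theta\, t(S \setminus \{u\})$. It is $\theta$-flexible, and we obtain the required blue copy.
\end{proof}

With more colours, a hole in one colour need not be almost complete in another. To prove Theorem \ref{IntroMulti}, we instead obtain flexibility from the spare vertices of a larger clique. Dragani\'c and Sudakov \cite{DS26} use spare clique vertices, in a different way, to embed graphs of bounded degree.

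\begin{theorem} \label{Multi}
There is an edge-ordered graph on $q^{O(qn^3)}$ vertices such that, in every $q$-colouring of its edges, one colour contains every ordering of $K_n$.
\end{theorem}

\begin{proof}
Let
\[\alpha = q^{-4qn^2-1}, \quad R = \frac{4m}{\alpha}, \quad \beta = \Big(\frac{\alpha}{4}\Big)^{m+1}, \quad \theta = \frac{\beta^{1/n}}{8}, \quad \e = \frac{\theta^2}{18n^2R^{6n}}.\]
Apply Lemma \ref{Model} with $N = \lceil (8qR/\e)^4 \rceil = q^{O(qn^3)}$, and fix a colouring. For $\mathbf{x} \in V^{2n}$, write $w^c_\ell(\mathbf{x}) = \prod_{i<j} W^c_\ell(x_i,x_j)$.

Fix $\ell$ and sample $q^{2qn}$ vertices $y_i$ independently. Give each pair of indices $ij$ the colour $c$ with probability $W^c_\ell(y_i,y_j)$, independently. By the Erd\H{o}s--Szekeres bound \cite{ES35}, some $2n$ indices always form a monochromatic clique. Hence $\sum_c \E_{\mathbf{x}} w^c_\ell(\mathbf{x}) \geq q^{-4qn^2}$. It follows that one colour $c$, which we drop from the notation, has $\E_\ell \E_{\mathbf{x}} w_\ell(\mathbf{x}) \geq \alpha$.

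At least an $\alpha/2$ fraction of all $\mathbf{x}$ have $\sum_\ell w_\ell(\mathbf{x}) \geq \alpha R/2$. For these $\mathbf{x}$, the sum of $w_{\ell_1}(\mathbf{x}) \cdots w_{\ell_m}(\mathbf{x})$ over all sequences of distinct labels is at least $(\alpha R/2 - m)^m = (\alpha R/4)^m$. So there are labels $\ell_1 < \dots < \ell_m$ such that the pointwise product $U = W_{\ell_1} \cdots W_{\ell_m}$ satisfies
\[\E_{\mathbf{x}} \prod_{i<j} U(x_i,x_j) \geq \beta.\]

Given an ordering of $K_n$, put the kernel $W_{\ell_i}$ on its $i$th edge. For $S \subset [n]$ and $0 \leq k \leq 2n$, form a system on $S$ and $k$ spare vertices. Every pair containing a spare vertex has kernel $U$, and all the vertex sets equal $V$. Let $t(S,k)$ be the value of $t$ on this whole system, and choose $(S,k)$ to maximise
\[\frac{t(S,k)}{\theta^{|S|} (2\theta)^k}.\]
This ratio is at most $\theta^{-n}$ when $k = 0$. At $(\emptyset,2n)$, it is at least $\beta (2\theta)^{-2n} > \theta^{-n}$. Therefore $k \geq 1$. If some $u \in [n]$ were not in $S$, then $t(S \cup \{u\},k-1) \geq t(S,k)$, because $W_{\ell_i} \geq U$ for all $i$. This would double the ratio, so $S = [n]$.

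By maximality, the resulting system is $\theta$-flexible. Its order is at most $3n$. Apply Lemma \ref{Transfer}, using $f^c_{\ell_i}$ on the $i$th edge of $K_n$ and $U$ itself on all other pairs. This gives a copy of our ordering in colour $c$.
\end{proof}

\section{Vertex-ordered graphs} \label{VertexSection}

In this section, all graphs are vertex-ordered and copies preserve the order. As in \cite{AKS03, BMSW, C13}, the vertices of high degree are embedded first. In those papers, they are placed on a clique. We embed them by induction instead, which requires a stronger induction hypothesis.

A {\it restriction of size $z$} for $H$ is a rule $\Omega$ which assigns a set $\Omega(\phi,v) \subset [N]$ of size at most $z$ to each partial map $\phi$ from $V(H)$ to $[N]$ and each vertex $v$ outside its domain. A copy of $H$ {\it obeys} $\Omega$ if it can be built one vertex at a time, in some order, so that each vertex $v$ is placed outside $\Omega(\phi,v)$, where $\phi$ is the map built so far.

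Fix a red/blue-colouring of the complete graph on $[N]$. Let $r^*(H_1,H_2)$ be the least positive integer $r$ with the following property. For every integer $z \geq 1$ and all restrictions $\Omega_1, \Omega_2$ of size $z$, every subset of $[N]$ of size at least $rz$ contains a red $H_1$ obeying $\Omega_1$ or a blue $H_2$ obeying $\Omega_2$. We call such copies {\it good}. The value $r = N+1$ works vacuously, and if $r^*(H,H) \leq N$ then the colouring contains a monochromatic $H$.

\begin{lemma} \label{Base}
If $H_i$ has $n_i$ vertices, then $r^*(H_1,H_2) \leq 3 \cdot 8^{\sqrt{n_1n_2}}$. If one of the graphs has no edges and at most $n$ vertices, where $n \geq 1$, then $r^*(H_1,H_2) \leq 2n$.
\end{lemma}

\begin{proof}
For the second statement, place the vertices from left to right, always taking the first allowed position.

For the first, we show by induction that any set $U$ of size at least $3z\big(\binom{n_1+n_2}{n_1} - 1\big)$ contains a good copy. This is trivial if $n_1n_2 = 0$. Otherwise, let $x$ be the first vertex of $U$ which is allowed as the image of the first vertex of both graphs. At least $|U| - 3z$ vertices of $U$ follow $x$. By Pascal's identity, either the red neighbours of $x$ among them are enough for $(n_1-1,n_2)$ or the blue neighbours are enough for $(n_1,n_2-1)$. We finish by induction, updating the relevant restriction to record the choice of $x$. Finally,
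\[\binom{n_1+n_2}{n_1} = \sum_k \binom{n_1}{k}\binom{n_2}{k} \leq \sum_k \frac{(n_1n_2)^k}{k!^2} \leq e^{2\sqrt{n_1n_2}} \leq 8^{\sqrt{n_1n_2}}. \qedhere\]
\end{proof}

A red {\it $\d$-pure pair of size $b$} is a pair $(X,Y)$ of sets of size at least $b$, one lying entirely before the other, such that each vertex of $X$ has at least $(1-\d)|Y|$ red neighbours in $Y$. Blue pure pairs are defined likewise. When there are no pure pairs, the vertices of low degree can be added greedily.

\begin{lemma} \label{Low}
Let $H_1, H_2$ have at most $n$ vertices, and let $H_i'$ be induced by the vertices of $H_i$ with degree greater than $D \geq 0$. Put $r' = r^*(H_1',H_2')$. Let $0 < \d < 1$, let $b \geq z$ be integers and fix restrictions $\Omega_1, \Omega_2$ of size $z$. Then every set $U$ with
\[|U| \geq 42 n^3 r'^2 (2/\d)^D b\]
contains a $\d$-pure pair of size $b$ or a good copy.
\end{lemma}

\begin{proof}
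Suppose that $U$ contains no such pair. Number the colours red and blue $1$ and $2$. For $L \subset U$ with $|L| \geq 2b$, let $Z_i(L)$ be the set of vertices of $U$ with fewer than $\d|L|/2$ neighbours of colour $i$ in $L$. For smaller $L$, let $Z_i(L)$ be empty.

We have $|Z_i(L)| < 2b$. Otherwise, cut $U$ just after the $b$th vertex of $Z_i(L)$. One side of the cut contains a subset $Y$ of $L$ with $|Y| \geq |L|/2$, and the other contains a subset $X$ of $Z_i(L)$ of size $b$. Then $(X,Y)$ is $\d$-pure in the other colour.

Let $Q = 6n^2r'$ and $B = \lceil 6nr'(2/\d)^D \rceil b$. After discarding vertices, we may divide $U$ into $Q$ consecutive {\it cells} of size $B$. Call the vertices of $H_i$ outside $H_i'$ {\it low}. For a partial map $\phi$, a low vertex $u$ and a cell $I$, let $L(\phi,u,I)$ be the set of vertices of $I$ which are joined in colour $i$ to the images of all embedded neighbours of $u$. Define a restriction for $H_i'$ by letting $\Omega_i'(\phi,v)$ be the union of
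\begin{itemize}
\item the set $\Omega_i(\phi,v)$;
\item the sets $Z_i(L(\phi,u,I))$, over all cells $I$ and all low neighbours $u$ of $v$;
\item the first $n$ cells, the last $n$ cells and all cells within distance $n$ of a cell meeting the image of $\phi$.
\end{itemize}
Its size is at most $z + 2bnQ + 3n^2B \leq 6n^2B = |U|/r'$. So, for some $i$, the set $U$ contains a copy of $H_i'$ in colour $i$ which obeys $\Omega_i'$.

As this copy is built, the second condition maintains the following inequality for every cell $I$. If $k \leq D$ neighbours of a low vertex $u$ have been embedded, then
\begin{equation} \label{List}
|L(\phi,u,I)| \geq (\d/2)^k B \geq 6nb.
\end{equation}
By the third condition, there are at least $n$ unused cells before the copy, after it and between any two of its vertices. We may therefore give the low vertices $u$ distinct unused cells $I_u$, consistently with the order of $H_i$.

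Now embed the low vertices one at a time. Place $u$ in $L(\phi,u,I_u)$, avoiding $\Omega_i(\phi,u)$ and the sets $Z_i(L(\phi,w,I_w))$ for all unembedded neighbours $w$ of $u$. This excludes at most $3nb$ vertices, so it is possible by \eqref{List}. It also preserves \eqref{List} for the assigned cells. The result is a good copy of $H_i$.
\end{proof}

We next join two parts of a graph across a pure pair. In \cite{C13}, a K\H{o}v\'ari--S\'os--Tur\'an count gives a large common neighbourhood for most of the first part, and the remaining vertices are embedded again with the second part. The order prevents us from doing this. We avoid the loss by first passing to a set in which the number of copies is stable under deleting vertices.

\begin{lemma} \label{Join}
Let $H_1$ have at most $n$ vertices, and let $H_1^-$ and $H_1^+$ be induced by an initial interval of $V(H_1)$ and its complement. Suppose that $r \geq r^*(H_1^\pm,H_2)$ for both signs, that $x \geq 1$ and that $\d \leq \min\{1/4,\, x^2/(4n \log N)\}$. Then, for any restrictions of size $z$, every red $\d$-pure pair $(X,Y)$ of size $2^{x+1}rz$ contains a good copy. The same holds with the colours and the graphs exchanged.
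\end{lemma}

\begin{proof}
Suppose that $X$ precedes $Y$; otherwise exchange $H_1^-$ and $H_1^+$ below. Assume that $X \cup Y$ contains no good blue $H_2$. For $A \subset X$, let $c(A)$ be the number of red copies of $H_1^-$ in $A$ which obey $\Omega_1$. Then $c(A) \geq 1$ whenever $|A| \geq rz$.

Put $p = n (\log N)/x$. Among all $A \subset X$ with $|A| \geq rz$, choose one which minimises $c(A)/|A|^p$. Comparison with $X$ gives $|A|^{-p} \leq N^n |X|^{-p}$, and so $|A| \geq 2^{-x}|X| \geq 2rz$.

Let $A_y$ be the red neighbourhood of $y$ in $A$. The red density between $A$ and $Y$ is at least $1 - \d$, so at least half of all $y \in Y$ have $|A_y| \geq (1-2\d)|A| \geq rz$. For these $y$, minimality gives
\[c(A_y) \geq (1-2\d)^p c(A) \geq 2^{-4\d p} c(A) \geq 2^{-x} c(A).\]
By double counting, one of the copies in $A$ has at least $2^{-x-1}|Y| \geq rz$ common red neighbours in $Y$. Call this copy $\psi$. The common neighbours contain a red $H_1^+$ obeying the restriction $(\phi,v) \mapsto \Omega_1(\psi \cup \phi,v)$. Together with $\psi$, it forms a good red $H_1$.
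\end{proof}

A graph with $m$ edges and no isolated vertices has at most $2m$ vertices, so Theorem \ref{IntroVertex} follows from the next result.

\begin{theorem} \label{Vertex}
Let $H$ be a vertex-ordered graph with $t$ vertices, $m \geq 1$ edges and no isolated vertices. If $L = \log^*(t/\sqrt{m})$ and $F = 2^{5L+15}$, then $r_<(H) \leq 2^{F\sqrt{m}}$.
\end{theorem}

\begin{proof}
Put $s = \sqrt{m}$ and fix a colouring with $N = \lfloor 2^{Fs} \rfloor$. Let $a_0 = \lfloor 2 \log m \rfloor + 1$, and put $x_a = 2^{-a/8}s$ for $0 \leq a \leq a_0$. For $a < a_0$, we have $x_a \geq m^{1/4} \geq 1$ and $\log (2m) \leq 3x_a$. For all $a \leq a_0$, we have $\log (4m) \leq 5x_a$.

For $T \geq 1$, call $(H_1,H_2)$ {\it $(a,T)$-bounded} if each graph has at most $m$ edges and at most $\min\{2m, 2^aTs\}$ vertices, and $e(H_1)e(H_2) \leq 2^{-a}m^2$. Let $f(T)$ be the least number such that $\log r^*(H_1,H_2) \leq f(T) x_a$ for all $a \leq a_0$ and all $(a,T)$-bounded pairs. We claim that
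\begin{equation} \label{Rec}
f(T) \leq 26 \min\{f(3\tau), 20\tau\} + 250, \qquad \text{where } \tau = \log(8FT).
\end{equation}

Write $g$ for the minimum in \eqref{Rec}. We show by downward induction on $a$ that every $(a,T)$-bounded pair has $\log r^*(H_1,H_2) \leq 13(2g+19)x_a$. If one of the graphs has no edges, as must happen when $a = a_0$, this follows from Lemma \ref{Base}. Otherwise, put
\[\d = \frac{1}{4^{a+1}FT}, \qquad D = \frac{x_a}{\log(2/\d)},\]
and define $H_1'$, $H_2'$ and $r'$ as in Lemma \ref{Low}.

Since $\log(2/\d) = 2a + \tau \leq (a+1)\tau$, the number $n_i'$ of vertices of $H_i'$ is at most $2e(H_i)/D \leq 2(a+1)\tau e(H_i)/x_a$. It follows that
\[n_i' \leq 2(a+1)2^{a/8} \tau s \leq 2^a \cdot 3\tau s, \qquad \sqrt{n_1'n_2'} \leq 2(a+1)2^{-a/4} \tau x_a \leq 6 \tau x_a.\]
The first estimate shows that $(H_1',H_2')$ is $(a,3\tau)$-bounded. By Lemma \ref{Base}, the second shows that $\log r' \leq 20\tau x_a$. Therefore $\log r' \leq g x_a$.

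Let $H_i^-$ be the longest initial interval of $H_i$ which spans at most $e(H_i)/2$ edges, and let $H_i^+$ be the rest. Adding the next vertex to $H_i^-$ gives more than $e(H_i)/2$ edges, none of them in $H_i^+$. So $H_i^+$ also has at most $e(H_i)/2$ edges. The four pairs $(H_1^\pm,H_2)$ and $(H_1,H_2^\pm)$ are thus $(a+1,T)$-bounded. Let $r$ be the largest value of $r^*$ among them.

Since $\d \leq x_a^2/(4 \cdot 2^aTs \cdot Fs)$, Lemma \ref{Join} shows that every $\d$-pure pair of size $b = \lceil 2^{x_a+1}rz \rceil$, in either colour, contains a good copy. Lemma \ref{Low}, applied with $n = 2m$ and $(2/\d)^D = 2^{x_a}$, now gives
\[r^*(H_1,H_2) \leq 2^8 (2m)^3 r'^2\, 2^{2x_a} r.\]
Taking logarithms and using the induction hypothesis for $r$, we obtain
\[\log r^*(H_1,H_2) \leq (2g+19)x_a + 13(2g+19)2^{-1/8}x_a \leq 13(2g+19)x_a.\]
This proves \eqref{Rec}.

Now let $T_0 = t/s$ and $T_{j+1} = 3\log(8FT_j)$. If $T_j > F$, then $T_{j+1} \leq 7 \log T_j$, and so $T_{j+1}/14 \leq \log(T_j/14)$. By the definition of $L$, some $j \leq L$ therefore has $T_j \leq F$. For this $j$, the second term of the minimum in \eqref{Rec} gives
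\[f(T_j) + 10 \leq 520 \log(8F^2) + 260 \leq 1200 \log F.\]
The first term gives $f(T_i) + 10 \leq 26(f(T_{i+1}) + 10)$ for all $i$. Hence
\[f(T_0) \leq 1200(5L+15)26^L \leq 1200 \cdot 17 \cdot 32^L \leq F - 1.\]
Since $(H,H)$ is $(0,T_0)$-bounded, $r^*(H,H) \leq 2^{(F-1)s} \leq N$. The colouring therefore contains a monochromatic copy of $H$.
\end{proof}

If $H$ has density $\rho = m/\binom{t}{2}$, then $t/\sqrt{m} \leq 2/\sqrt{\rho}$. Theorem \ref{Vertex} thus gives $r_<(H) \leq 2^{c\, 32^{\log^*(1/\rho)} \sqrt{\rho}\, t}$. In particular, the main bound of \cite{C13}, namely $2^{c \sqrt{\rho} \log(2/\rho) t}$, also holds for vertex-ordered graphs.

\section{Conclusion} \label{Conclusion}

A logarithmic factor separates Theorem \ref{IntroMain} from the counting bound for hosts which contain every ordering of $K_n$. It comes from the $\lceil \log n \rceil$ rounds in the proof. For a single graph $H$, our results leave open the possibility that $r_e(H) \leq 2^{cn}$.

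\begin{problem}
Decide whether Theorem \ref{IntroMain} holds with $2^{cn\log n}$ vertices.
\end{problem}

For three or more colours, we have shown only that the power of $n$ lies between $1$ and $3$.

\begin{problem}
For fixed $q \geq 3$, decide whether $r_e(H;q) \leq 2^{n^{1+o(1)}}$ for all edge-ordered graphs $H$ on $n$ vertices.
\end{problem}

Finally, the question from \cite{BMSW} of whether $r_<(H) \leq 2^{c\sqrt{m}}$ remains open. Each use of \eqref{Rec} takes a logarithm of $T$ at the price of a constant factor in the exponent. To reach the conjectured bound in this way, those prices would need to have a bounded product.

\end{document}
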